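\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\title[Interpolation and Boundary Smoothness]{Interpolation and Boundary
Smoothness of Bounded Analytic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bdy}{\operatorname{bdy}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\begin{abstract}
We show that Carleson's interpolation theorem does not extend to arbitrary
plane domains. We construct a domain $U$, points $z_j\in U$ and bounded
holomorphic functions $F_j$ with $F_j(z_k)=\delta_{jk}$ and $\|F_j\|\to1$,
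such that $(z_j)$ is not an interpolating sequence, nor even a finite union
of interpolating sequences. This answers Problem 9.11 in the collection of
Hayman and Lingham. The sequence converges to a boundary point at which $U$
has an interior cone and all bounded holomorphic functions have derivatives
of every order. The proof uses polynomial lemniscates that force every
bounded holomorphic function to obey, approximately and at some place,
a prescribed algebraic symmetry.
\end{abstract}

\maketitle

\section{Introduction}
Let $U\subset\C$ be a bounded open set, and let $H^\infty(U)$ be the algebra
of bounded holomorphic functions on $U$, with the supremum norm. When the
complement of $U$ is sparse, these functions may be much more regular than
their definition suggests.

This effect is well understood at a single point. Recall that a
{\em continuous point derivation} at a character $\phi$ of a commutative
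Banach algebra is a continuous linear functional $\partial$ with
$\partial(fg)=\phi(f)\partial g+\phi(g)\partial f$. The basic example is
$\partial_a:g\mapsto g'(a)$, for $a\in U$. Zalcman \cite{Z} and Gamelin and
Garnett \cite{GG} studied boundary points at which all functions of
$H^\infty(U)$ have a natural value, and at some such points they also have a
derivative. For holomorphic functions in a little Lipschitz class, O'Farrell
\cite{OF1} proved that a normalised continuous point derivation at a boundary
point is the limit of the classical difference quotients along any
nontangential sequence. He later obtained approach from a set of full area
density \cite{OF2}, and Deterding \cite{D} treated higher orders. In all
these results one functional is considered at a time.

The fundamental theorem about infinitely many points at once is Carleson's.
A sequence of distinct points $z_j\in U$ is {\em interpolating} if each
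bounded sequence of complex numbers has the form $(g(z_j))_j$ with
$g\in H^\infty(U)$. Consider the following conditions.
\begin{itemize}
\item[(A)] There are $F_j\in H^\infty(U)$ with $F_j(z_k)=\delta_{jk}$ and
$\sup_j\|F_j\|<\infty$.
\item[(B)] There are $\delta>0$ and $B\in H^\infty(U)$ with $\|B\|\le1$,
$B(z_j)=0$ and $|B'(z_j)|\ge\delta\|\partial_{z_j}\|$ for all $j$.
\end{itemize}
On the unit disk $\|\partial_a\|=1/(1-|a|^2)$, and Carleson's theorem
\cite{C} says that each of (A) and (B) is equivalent to interpolation.
The problem on a domain bounded by finitely many disjoint Jordan curves
reduces to the disk (cf.\ \cite{S}). On any open set, (A) is necessary, by
the open mapping theorem. The following question is Problem 9.11 in
\cite{HL}.

\medskip
Let $U$ be a plane domain. Must a sequence that satisfies (A) be
interpolating?

\medskip
We know of no earlier answer. We shall show that the answer is no, even when
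(A) and (B) both hold with constants arbitrarily close to the best possible.
As usual, $R(X)$ denotes the uniform closure on a compact set $X$ of the
rational functions with poles off $X$.

\begin{theorem}\label{T:1}
Let $0<\epsilon<1$. There are a domain $U$, obtained from the unit disk by
deleting $0$ and a sequence of disjoint continua that converge to $0$, and
distinct points $z_j\in U$ tending to $0$, with the following properties.
\begin{itemize}
\item[(i)] There are $F_j\in R(\clos U)$ with $F_j(z_k)=\delta_{jk}$,
$\|F_j\|<1+\epsilon$ and $\|F_j\|\to1$.
\item[(ii)] Condition \textup{(B)} holds with $\delta=1-\epsilon$.
\item[(iii)] The sequence $(z_j)$ is not interpolating for $H^\infty(U)$,
and is not a finite union of interpolating sequences.
\item[(iv)] $U$ contains the left half of the unit disk. For each $k\ge0$
and each $g\in H^\infty(U)$, the derivative $g^{(k)}(z)$ has a limit as
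$z\to0$ in that half-disk, and the limit is a continuous functional of $g$.
\end{itemize}
\end{theorem}

By (i), the example also applies to the uniform algebra $R(\clos U)$: some
sequence tending to zero is not of the form $(g(z_j))_j$ with $g$ in that
algebra. Otherwise the open mapping theorem and Montel's theorem would
contradict (iii).

The obstruction is a form of forced regularity that cannot be detected at
any one place. For a nonconstant polynomial $P$, let
$$\Omega(P)=\{z\in\C:|P(z)|>1\}\cup\{\infty\}.$$
Let $\cB_m(\Omega)$ be the set of holomorphic maps from $\Omega$ into the
closed Euclidean unit ball of $\C^m$, and let $\B(a,r)$ be the closed disk
with center $a$ and radius $r$.

\begin{theorem}\label{T:2}
Let $P$ be a nonconstant polynomial, let $K\subset\C\cap\Omega(P)$ be
compact, and let $m\in\N$, $R>0$, $\epsilon>0$. There are a nonconstant
polynomial $Q$ and a finite nonempty set $\cT$ of affine maps such that:
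\begin{itemize}
\item[(i)] the disks $T\B(0,R)$, $T\in\cT$, are pairwise disjoint, and for
each $T\in\cT$ we have $|Q\circ T-P|<\epsilon$ on $\B(0,R)$ and
$TK\subset\Omega(Q)$;
\item[(ii)] for each $g\in\cB_m(\Omega(Q))$ there are $T\in\cT$ and
$\Phi\in\cB_m(\{1<|w|\le\infty\})$ with
$$|g\circ T-\Phi\circ P|<\epsilon\quad\textup{on }K.$$
\end{itemize}
\end{theorem}

For instance, take $P(x)=x^2$. Then the complement of $\Omega(Q)$ includes
many nearly round holes, one for each $T$. Around any one of them there is
an odd function of modulus about $1$, namely $1/T^{-1}(z)$. Nevertheless,
every function in the unit ball of $H^\infty(\Omega(Q))$ is almost even
around at least one of them.

This symmetry also affects the concrete form of point derivations. A
derivation of the first order may arise from Laurent coefficients of any
prescribed higher order.

\begin{corollary}\label{C:1}
The domain $U$ in Theorem \ref{T:1} may be chosen so that the following holds
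for each $d\ge2$. There is a net of affine maps $T$, taking the circle
$|x|=2$ to circles in $U$ that shrink to $0$, such that the functionals
$$\Lambda^T_k g=\frac1{2\pi i}\int_{|x|=2}g(Tx)\,x^{k-1}\,dx$$
have weak-star limits $\Lambda_k$ on $H^\infty(U)$, where $\Lambda_0$ is a
character, $\Lambda_d$ is a nonzero continuous point derivation at
$\Lambda_0$, and $\Lambda_1=\dots=\Lambda_{d-1}=0$, although
$\liminf\|\Lambda_1^T\|\ge1$.
\end{corollary}

The methods are elementary. The main step forces the first $\deg P-1$
derivatives of $g\circ T$ at infinity to be almost zero, for some $T$. This
lets us subtract a constant and multiply by $P$ without losing boundedness.
The construction turns polynomials into polynomials, so it can be applied to
its own output, and repetition expands $g\circ T$ in powers of $1/P$.

Three ingredients are classical. The estimation of Cauchy integrals by the
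total length of a family of small holes is familiar from Swiss cheeses and
from \cite{Z}. The choice of $T$ rests on the fact that a bounded martingale
cannot have increments of a fixed size for very long. The assembly of
finitely connected examples into a single domain follows Gamelin \cite{G} and
Behrens \cite{Be}. We make no attempt to estimate the degrees of the
polynomials, and we leave open the problem of finding a condition that does
characterize interpolating sequences on all plane domains.

Throughout the paper, an affine map is a map $x\mapsto px+q$ with $p,q\in\C$
and $p\ne0$.

\section{Lemniscates and Replicas}
\subsection{Notation}
By the maximum principle, $\Omega(P)$ has no bounded component, so it is
connected. Its complement is a finite union of disjoint continua.

If $G$ is a continuous $\C^m$-valued function on the circle $|z|=r$, we write
$$c_n(G;r)=\frac1{2\pi i}\int_{|z|=r}G(z)z^{n-1}\,dz.$$
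When $G$ is holomorphic on an annulus about $0$, this is the coefficient of
$z^{-n}$ in its Laurent series, and does not depend on $r$.

\subsection{Replicas}\label{S:replicas}
An {\em $(R,\epsilon)$-replica} of a nonconstant polynomial $P$ is a pair
$(Q,\cT)$, where $Q$ is a nonconstant polynomial and $\cT$ is a finite
nonempty set of affine maps, such that the disks $T\B(0,R)$ are pairwise
disjoint and
$$|Q\circ T-P|<\epsilon\ \textup{ on }\B(0,R),\quad\forall T\in\cT.$$
We call the elements of $\cT$ {\em windows}. The pair
$(P,\{\mathrm{id}\})$ is always a replica of $P$.

Replicas may be composed. Suppose $(S,\cS)$ is an $(R,\epsilon)$-replica of
$P$. If $R'$ is large enough and $\epsilon'$ is small enough, then for each
$(R',\epsilon')$-replica $(Q,\cT)$ of $S$, the polynomial $Q$ with the
windows $T\circ T'$ ($T\in\cT$, $T'\in\cS$) is an $(R,\epsilon)$-replica
of $P$.

\subsection{Limits}\label{S:limits}
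Suppose that $Q_\nu$ are polynomials, $T_\nu$ are affine maps, and
$Q_\nu\circ T_\nu\to P$ locally uniformly on $\C$. Let
$g_\nu\in\cB_m(\Omega(Q_\nu))$. On each compact subset of $\C\cap\Omega(P)$
the function $g_\nu\circ T_\nu$ is defined for all large $\nu$. By Montel's
theorem a subsequence converges locally uniformly on $\C\cap\Omega(P)$. The
limit has a removable singularity at $\infty$, so it belongs to
$\cB_m(\Omega(P))$.

\section{Estimates}
Fix $m\in\N$. In the next two subsections we also fix a polynomial $P$ of
degree $D\ge2$, a number $\epsilon\in(0,1)$, and a number $R\ge1$ such that
$$|P(z)|\ge5\quad\textup{for }|z|\ge R.$$
Choose $a>0$ with $|P(z)|-3\ge a|z|^D$ for $|z|\ge R$, and then choose
$\rho>R$ so large that
\begin{equation}\label{E:rho}
\frac{6(3/2)^D}{a\rho}<\frac\epsilon2.
\end{equation}

\subsection{A ring of small holes}
For an integer $L>D$ put
$$W_L(z)=P(z)+(z/\rho)^L.$$
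As $L\uparrow\infty$, this polynomial tends to $P$ inside the circle
$|z|=\rho$ and to infinity outside. Indeed, for large $L$,
\begin{equation}\label{E:W}
|W_L(z)|\ge\tfrac12|z/\rho|^L>3\quad\textup{for }|z|\ge3\rho/2.
\end{equation}
The transition creates a ring of zeros. The point of the first lemma is that
this ring is almost transparent to the Laurent coefficients of order less
than $D$.

\begin{lemma}\label{L:wall}
For all large $L$, the following holds. If $G$ is holomorphic, with
$|G|\le1$, on a neighbourhood of
$$Y_L=\{z:R\le|z|\le3\rho/2,\ |W_L(z)|\ge3\},$$
then
$$|c_n(G;3\rho/2)-c_n(G;R)|<\epsilon/2,\qquad 1\le n<D.$$
\end{lemma}

\begin{proof}
On $R\le|z|\le\rho$ we have $|W_L|\ge4$. Together with \eqref{E:W}, this
shows that
$$\Gamma=\{z:|z|\ge R,\ |W_L(z)|=3\}$$
is a compact subset of $\rho<|z|<3\rho/2$. On $\Gamma$ we have
$|z/\rho|^L\ge|P(z)|-3\ge a\rho^D$. Since
$W_L'=P'+(L/z)(z/\rho)^L$, it follows for large $L$ that
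$$|W_L'|\ge\tfrac23aL\rho^{D-1}-\max_{\B(0,3\rho/2)}|P'|
\ge\tfrac12aL\rho^{D-1}\quad\textup{on }\Gamma.$$
Thus $\Gamma$ is a finite union of disjoint analytic Jordan curves. As $W_L$
has degree $L$, it covers the circle of radius $3$ at most $L$ times on
$\Gamma$, so $\int_\Gamma|W_L'|\,|dz|\le6\pi L$. Hence the length of $\Gamma$
is at most $12\pi/(a\rho^{D-1})$. By Cauchy's theorem on $Y_L$, the
difference to be estimated is at most
$$\frac1{2\pi}\cdot\frac{12\pi}{a\rho^{D-1}}\cdot(3\rho/2)^{n-1}
\le\frac{6(3/2)^D}{a\rho},$$
and we apply \eqref{E:rho}.
\end{proof}

\subsection{The main estimate}
If $(Q,\cT)$ is an $(R,\epsilon)$-replica of $P$, then $|Q\circ T|>4$ on
$|z|=R$. So $c_n(g\circ T;R)$ is defined for all $g\in\cB_m(\Omega(Q))$ and
$T\in\cT$. Let us say that $g$ is {\em rough} for this replica if
$$\max_{1\le n<D}|c_n(g\circ T;R)|\ge\epsilon,\quad\forall T\in\cT.$$

\begin{lemma}\label{L:main}
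There is an $(R,\epsilon)$-replica of $P$ for which no function is rough.
\end{lemma}

\begin{proof}
Put $\eta=\frac18\epsilon^2(2\rho)^{-2D}$. Suppose that $\kappa$ is a real
number and $(S,\cS)$ is an $(R,\epsilon)$-replica of $P$ for which each rough
function satisfies $|g(\infty)|^2\le\kappa$. We shall construct another for
which each rough function satisfies $|g(\infty)|^2\le\kappa-\eta$. This
suffices: we may start from $(P,\{\mathrm{id}\})$ and $\kappa=1$, and after
finitely many steps the bound is negative.

\smallskip
{\em Step 1: the new polynomial.}
Let $s=\deg S$. For $M\in\N$ put
$$u(z)=1-(z/2\rho)^M,$$
and let $\zeta_1,\dots,\zeta_M$ be the zeros of $u$. They are equally spaced
on $|z|=2\rho$. Fix $M$ so large that $8\pi/M<\eta$ and
\begin{equation}\label{E:M}
|u^s|>\tfrac12\ \textup{ on }\B(0,3\rho/2),\qquad
|Pu^s-P|<\epsilon\ \textup{ on }\B(0,R).
\end{equation}
From now on $L\uparrow\infty$ through the multiples of $M$. Choose
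$\lambda=\lambda_L\in\C$ with $S(\lambda)=2^L$. Then $|\lambda|^s2^{-L}$ tends
to a positive limit, and in particular $L/\lambda\to0$. Define
$$Q_L(z)=2^{-L}\,W_L(z)\,S(\lambda u(z)),\qquad
A_{k,L}(x)=\zeta_k\left(1-\frac x{M\lambda}\right).$$
We have
\begin{equation}\label{E:inner}
2^{-L}S(\lambda u)=\frac{S(\lambda u)}{S(\lambda)}\to u^s
\end{equation}
locally uniformly on $\C$. So $Q_L\to Pu^s$ uniformly on $\B(0,R)$. Next,
since $(\zeta_k/2\rho)^L=1$, we have
\begin{align*}
\lambda u(A_{k,L}x)&=\lambda\left(1-\Bigl(1-\frac x{M\lambda}\Bigr)^M\right)
\to x,\\
2^{-L}W_L(A_{k,L}x)&=2^{-L}P(A_{k,L}x)+\Bigl(1-\frac x{M\lambda}\Bigr)^L\to1,
\end{align*}
locally uniformly in $x$. Therefore
\begin{equation}\label{E:copies}
Q_L\circ A_{k,L}\to S\quad\textup{locally uniformly on }\C.
\end{equation}
Also $A_{k,L}$ shrinks each bounded set to the point $\zeta_k$. It follows
that for large $L$ the polynomial $Q_L$, with the windows
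$$\cT_L=\{\mathrm{id}\}\cup\{A_{k,L}\circ T:1\le k\le M,\ T\in\cS\},$$
is an $(R,\epsilon)$-replica of $P$.

\smallskip
{\em Step 2: the position of the holes.}
By \eqref{E:M} and \eqref{E:inner}, for large $L$,
\begin{equation}\label{E:Y}
Y_L\subset\Omega(Q_L).
\end{equation}
Choose $t>0$ and $\sigma>0$ such that $|S(x)|\ge\max(8,\sigma|x|^s)$ for
$|x|\ge t$. We claim that for large $L$,
\begin{equation}\label{E:outer}
\{|z|\ge3\rho/2\}\setminus\bigcup_{k=1}^MA_{k,L}\B(0,2t)\subset\Omega(Q_L).
\end{equation}
The zeros of $u$ are simple, and $|u(z)|\ge\frac M2|1-z/\zeta_k|$ near
$\zeta_k$. So for large $L$ each $z$ in the set on the left has
$|\lambda u(z)|\ge t$. By \eqref{E:W},
$$|Q_L(z)|\ge\tfrac12|z/2\rho|^L\,|S(\lambda u(z))|.$$
If $|z/2\rho|\ge1-1/L$, the right side is at least $4(1-1/L)^L>1$. Otherwise
$|u(z)|\ge1/L$, and the right side is at least
$$\tfrac12(3/4)^L\sigma|\lambda|^sL^{-s},$$
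which tends to infinity because $|\lambda|^s$ is comparable to $2^L$. This
proves \eqref{E:outer}.

\smallskip
{\em Step 3: the improved bound.}
Suppose that for infinitely many $L$ there is a function $g_L$, rough for
$(Q_L,\cT_L)$, with $|g_L(\infty)|^2>\kappa-\eta$. By \eqref{E:outer}, after
passing to a subsequence, $g_L$ converges locally uniformly on
$\{3\rho/2<|z|\le\infty\}\setminus\{\zeta_1,\dots,\zeta_M\}$. The limit $G$
has removable singularities at the $\zeta_k$, so
$$G\in\cB_m(\{3\rho/2<|z|\le\infty\}),\qquad|G(\infty)|^2\ge\kappa-\eta.$$
By \eqref{E:copies} and Subsection \ref{S:limits}, we may also assume that
$g_L\circ A_{k,L}\to G_k\in\cB_m(\Omega(S))$ for each $k$. The inequalities
that define roughness pass to the limit, so $G_k$ is rough for $(S,\cS)$.
Thus $|G_k(\infty)|^2\le\kappa$.

Consider two circles centered at $\zeta_k$: one of small fixed radius, and
the circle $A_{k,L}\{|x|=3t\}$. By \eqref{E:outer}, $g_L$ is holomorphic on
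the closed annulus between them, so it has the same mean value on both. These
means tend to $G(\zeta_k)$ and $G_k(\infty)$, respectively. Hence
$$|G(\zeta_k)|^2\le\kappa,\qquad1\le k\le M.$$
On $|z|=2\rho$ we have $|G'|\le2/\rho$, and each point of this circle is
within arc length $2\pi\rho/M$ of some $\zeta_k$. Consequently
\begin{equation}\label{E:upper}
\max_{|z|=2\rho}|G|^2\le\kappa+\frac{8\pi}M<\kappa+\eta.
\end{equation}

No use has yet been made of the identity window. Since $g_L$ is rough, we may
assume that $|c_n(g_L;R)|\ge\epsilon$ for one fixed $n$ with $1\le n<D$. By
\eqref{E:Y}, Lemma \ref{L:wall} and \eqref{E:outer},
$$|c_n(g_L;7\rho/4)|=|c_n(g_L;3\rho/2)|\ge\epsilon/2.$$
So the coefficient of $z^{-n}$ in $G$ has norm at least $\epsilon/2$. By
Parseval's identity, the mean of $|G|^2$ on $|z|=2\rho$ is at least
$$|G(\infty)|^2+\tfrac14\epsilon^2(2\rho)^{-2n}
\ge(\kappa-\eta)+2\eta=\kappa+\eta.$$
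This contradicts \eqref{E:upper}. Therefore $(Q_L,\cT_L)$ has the required
property for all large $L$ divisible by $M$.
\end{proof}

\subsection{Division}
We now release the choices of $P$, $R$ and $\epsilon$.

\begin{lemma}\label{L:division}
Let $P$ be a nonconstant polynomial, let $K\subset\C\cap\Omega(P)$ be
compact, and let $R,\epsilon>0$. There is an $(R,\epsilon)$-replica
$(Q,\cT)$ of $P$, with $TK\subset\Omega(Q)$ for all $T\in\cT$, that has the
following property. For each $g\in\cB_m(\Omega(Q))$ there are $T\in\cT$,
$v\in\C^m$ and $G\in\cB_m(\Omega(P))$ such that
$$\left|g\circ T-v-\frac{2G}P\right|<\epsilon\quad\textup{on }K.$$
\end{lemma}

\begin{proof}
Let $D=\deg P$, and fix $R_0\ge1$ with $|P|\ge5$ for $|z|\ge R_0$. For each
integer $\nu>R_0$, take a $(\nu,1/\nu)$-replica $(Q_\nu,\cT_\nu)$ of $P$ with
no rough function. (If $D=1$, take $(P,\{\mathrm{id}\})$.) For large $\nu$
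this is an $(R,\epsilon)$-replica, and its windows map $K$ into
$\Omega(Q_\nu)$.

Suppose that for infinitely many $\nu$ the stated property fails for some
$g_\nu$. Choose $T_\nu\in\cT_\nu$ with $|c_n(g_\nu\circ T_\nu;\nu)|<1/\nu$
for $1\le n<D$. As $|Q_\nu\circ T_\nu|>4$ on $R_0\le|z|\le\nu$, the same
bound holds for $c_n(g_\nu\circ T_\nu;R_0)$. A subsequence of
$g_\nu\circ T_\nu$ therefore converges to some $F\in\cB_m(\Omega(P))$ with
$$F(z)-F(\infty)=\mathrm{O}(|z|^{-D})\quad\textup{as }z\to\infty.$$
Then $G=\frac12P\cdot(F-F(\infty))$ is holomorphic on $\Omega(P)$, including
at $\infty$. Since $|P|=1$ on $\bdy\Omega(P)$, the maximum principle gives
$|G|\le1$. Thus $F=F(\infty)+2G/P$ has the required form, contrary to the
choice of $g_\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{T:2}}
Let $K_0=\{5\le|P|\le6\}$. For a function $F$ on $K_0$, put
$$\osc F=\sup\{|F(z)-F(z')|:z,z'\in K_0,\ P(z)=P(z')\}.$$
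We first prove the following by induction on $k\ge0$.

\smallskip
{\em If $K_0\subset\B(0,R)$ and $0<\epsilon<1$, then there is an
$(R,\epsilon)$-replica $(Q,\cT)$ of $P$ such that each
$g\in\cB_m(\Omega(Q))$ satisfies $\osc(g\circ T)\le2^{1-k}$ for some
$T\in\cT$.}

\smallskip
For $k=0$ take $(P,\{\mathrm{id}\})$. Suppose the statement holds for $k$.
Put $\delta=\min(\epsilon,2^{-k}/100)$, and let $(S,\cS)$ be an
$(R,\delta)$-replica of $P$ with the property for $k$. The compact set
$K'=\bigcup_{T'\in\cS}T'K_0$ lies in $\Omega(S)$. Apply Lemma
\ref{L:division} {\em to the polynomial $S$} and the set $K'$, with a radius
$R'$ and a tolerance $\epsilon'\le\delta$ chosen as in Subsection
\ref{S:replicas}. We get $(Q,\cT)$ such that $Q$, with the windows
$T\circ T'$, is an $(R,\epsilon)$-replica of $P$.

Let $g\in\cB_m(\Omega(Q))$. There are $T\in\cT$, $v\in\C^m$ and
$G\in\cB_m(\Omega(S))$ with $|g\circ T-v-2G/S|<\delta$ on $K'$. There is
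then $T'\in\cS$ with $\osc(G\circ T')\le2^{1-k}$. On $K_0$ we have $|P|\ge5$
and $|S\circ T'-P|<\delta$, so
$$\left|g\circ T\circ T'-v-\frac{2\,G\circ T'}P\right|<2\delta.$$
It follows that
$$\osc(g\circ T\circ T')\le\tfrac25\cdot2^{1-k}+4\delta\le2^{-k},$$
and the induction is complete.

Now for large $\nu$ let $(Q_\nu,\cT_\nu)$ be a $(\nu,1/\nu)$-replica with
this property for $k=\nu$. It satisfies part (i) of the theorem when $\nu$ is
large. Suppose that for infinitely many $\nu$ part (ii) fails for some
$g_\nu$. Choose $T_\nu$ with $\osc(g_\nu\circ T_\nu)\le2^{1-\nu}$. A
subsequence of $g_\nu\circ T_\nu$ converges to some $F\in\cB_m(\Omega(P))$
with $\osc F=0$. Define
$$\Phi(w)=\frac1{\deg P}\sum_{P(z)=w}F(z),\qquad|w|>1,$$
counting multiplicities. Then $\Phi\in\cB_m(\{1<|w|\le\infty\})$, and
$F=\Phi\circ P$ on $K_0$. Since $K_0$ has interior and $\Omega(P)$ is
connected, $F=\Phi\circ P$ on $\Omega(P)$. This contradicts the choice of
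$g_\nu$, and proves the theorem.\qed

\section{Proof of Theorem \ref{T:1}}
\subsection{A finite version}
We apply Theorem \ref{T:2} to $P(x)=x^d$, and place $d$ points close to the
hole in each window.

\begin{lemma}\label{L:block}
Let $d\ge2$, $m\in\N$ and $0<\epsilon<1$. There are $R\ge3$, an
$(R,\epsilon)$-replica $(Q,\cT)$ of $x^d$, and $d$-point sets
$Z_T\subset\Omega(Q)\cap T\B(0,2)$ \textup{(}$T\in\cT$\textup{)}, with union
$Z$, such that:
\begin{itemize}
\item[(a)] For each $\zeta\in Z$ there is a rational function $f_\zeta$ with
$|f_\zeta|<1+\epsilon$ on $\clos\Omega(Q)$, $f_\zeta(\zeta)=1$, and
$f_\zeta=0$ at $\infty$ and at the other points of $Z$.
\item[(b)] There is a rational function $B$ with $|B|\le1$ on
$\clos\Omega(Q)$, $B=0$ on $Z$ and $|B(\infty)-1|<\epsilon$, such that
$$|B'(\zeta)|\ge(1-\epsilon)|g'(\zeta)|$$
whenever $\zeta\in Z_T$ and $g$ is holomorphic with $|g|\le1$ on the interior
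of $\Omega(Q)\cap T\B(0,R)$.
\item[(c)] For each $g\in\cB_m(\Omega(Q))$ there are $T\in\cT$ and
$\Phi\in\cB_m(\{1<|w|\le\infty\})$ such that $\diam g(Z_T)<\epsilon$ and
$|g(Tx)-\Phi(x^d)|<\epsilon$ for $|x|=2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r>1$ put
$$\gamma=\frac{d\,r^{d-2}(r^2-1)}{r^{2d}-1}.$$
Since $\gamma\to1$ as $r\downarrow1$, we may fix $r\in(1,2)$ with
$\gamma>1/(1+\epsilon)$ and $r^{-d}>1-\epsilon$. Let $(Q,\cT)$ be given by
Theorem \ref{T:2} for $P(x)=x^d$ and $K=\{(1+r)/2\le|x|\le2\}$, with radius
$R=\nu$ and tolerance $1/\nu$. We show that any large $\nu$ will do. The
limits below are taken as $\nu\uparrow\infty$, and are uniform in $T$.

By Rouch\'e's theorem, $Q\circ T-r^d$ has $d$ simple zeros $\xi$ that tend to
the $d$ roots of $x^d=r^d$. Let $Z_T$ consist of the points $T\xi$. Then
$\xi^d\to r^d$ for each of them, and the functions $\Phi$ are equicontinuous
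at $r^d$. So (c) follows from Theorem \ref{T:2}.

Put
$$B=\frac{Q-r^d}{r^dQ-1}.$$
Then $|B|\le1$ on $\clos\Omega(Q)$, with equality on the boundary. Also $B=0$
on $Z$, $B(\infty)=r^{-d}$, and
\begin{equation}\label{E:Bprime}
|(B\circ T)'(\xi)|\to\frac{d\,r^{d-1}}{r^{2d}-1}=\frac{r\gamma}{r^2-1}.
\end{equation}
If $g$ is as in (b), then $g\circ T$ is holomorphic and bounded by $1$ on a
set that eventually contains each compact subset of $1<|x|<\infty$. By
Montel's theorem and the Schwarz--Pick lemma,
$|(g\circ T)'(\xi)|\le1/(r^2-1)+\mathrm{o}(1)$, uniformly in $g$. As
$r\gamma>1-\epsilon$, this gives (b).

For $\zeta=T\xi\in Z_T$, define a rational function $f$ by
$$f(Tx)=B(Tx)\,\frac{\bar\xi x-1}{x(x-\xi)}.$$
It has no pole in $\clos\Omega(Q)$, because $B(\zeta)=0$ and $|Q(T0)|<1$. It
vanishes at $\infty$ and on $Z\setminus\{\zeta\}$. If $Tx\in\bdy\Omega(Q)$,
then either $|x|>\nu$ or $\bigl||x|^d-1\bigr|<1/\nu$. In the first case
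$|f(Tx)|\to0$, and in the second $|f(Tx)|\to1$. So $|f|\le1+\mathrm{o}(1)$ on
$\clos\Omega(Q)$. By \eqref{E:Bprime}, $|f(\zeta)|\to\gamma$. Thus
$f_\zeta=f/f(\zeta)$ satisfies (a).
\end{proof}

\subsection{The domain}
Fix $\epsilon\in(0,1)$. Choose $\epsilon_n\in(0,\frac14)$ with
$$\prod_{n=1}^\infty(1-2\epsilon_n)>\frac1{1+\epsilon},$$
and integers $d_n\ge2$ such that each $d\ge2$ occurs infinitely often. Apply
Lemma \ref{L:block} with $d=d_n$, $m=n$ and tolerance $\epsilon_n$. Denote
the resulting objects by $R_n$, $Q_n$, $\cT_n$, $Z_n$, $B_n$ and $f_\zeta$
($\zeta\in Z_n$), and put $K_n=\{|Q_n|\le1\}$. Let
$$b_n=2^{-n},\qquad\Delta_n=\B(b_n,2^{-n-2}),\qquad s_n=2^{-n^2-4}.$$
The disks $\Delta_n$ are pairwise disjoint.

The conclusions of the lemma are unaffected by an affine change of the
variable $z$. We may therefore shrink the $n$-th configuration towards $b_n$
as much as we please. Do this for $n=1,2,\dots$ in turn, so that the
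following three conditions hold.
\begin{itemize}
\item[(1)] $K_n$ and all the disks $T\B(0,R_n)$, $T\in\cT_n$, lie in
$\B(b_n,s_n)$.
\item[(2)] $|B_n-1|<\epsilon_n$ and $|1/Q_n|<\epsilon_n$ off $\Delta_n$.
\item[(3)] With $p_n(z)=z\prod_{\omega\in Z_1\cup\dots\cup Z_{n-1}}(z-\omega)$,
we have
$$\left|\frac{f_\zeta\,p_n}{p_n(\zeta)}\right|<1+2\epsilon_n
\quad\textup{on }\B(0,1)\cap\clos\Omega(Q_n),\quad\forall\zeta\in Z_n.$$
\end{itemize}
For (2) and (3), note that as the configuration shrinks, $B_n$, $1/Q_n$ and
$f_\zeta$ tend to their values at $\infty$, uniformly off each neighbourhood
of $b_n$, while $p_n$ is fixed and $p_n(b_n)\ne0$.

Now put
$$U=\{0<|z|<1\}\setminus\bigcup_{n=1}^\infty K_n.$$
Each $K_n$ has connected complement and lies in the interior of $\Delta_n$,
so $U$ is a domain of the stated form. Let $(z_j)$ list the points of $Z_1$,
then those of $Z_2$, and so on. Then $z_j\to0$.

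\subsection{Parts (i) and (ii)}
For $z_j=\zeta\in Z_n$ put
$$F_j=\frac{f_\zeta\,p_n}{p_n(\zeta)}\prod_{l>n}\frac{B_l}{B_l(\zeta)}.$$
The partial products are rational functions with poles off $\clos U$. By (2)
they are uniformly bounded on $\clos U$ and converge uniformly on its compact
subsets that omit $0$. Since $p_n(0)=0$, the convergence to $F_j$ is uniform
on $\clos U$. Thus $F_j\in R(\clos U)$. By construction
$F_j(z_k)=\delta_{jk}$, and by (2) and (3),
$$\|F_j\|\le\prod_{l\ge n}(1-2\epsilon_l)^{-1}.$$
This proves (i).

Let $B=\prod_nB_n$. Then $B\in H^\infty(U)$, $\|B\|\le1$, and $B(z_j)=0$ for
all $j$. If $z_j\in Z_n$, then (1), (2) and Lemma \ref{L:block}(b) give
$$|B'(z_j)|=|B_n'(z_j)|\prod_{l\ne n}|B_l(z_j)|
\ge\|\partial_{z_j}\|\prod_{l}(1-\epsilon_l)
\ge(1-\epsilon)\|\partial_{z_j}\|.$$
This proves (ii).

\subsection{Part (iii)}\label{S:iii}
Let $g\in\cB_m(U)$ and $n\ge m$. Let $h_n$ be the Cauchy integral of $g$ over
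$\bdy\Delta_n$, regarded as a function inside $\Delta_n$. Then $|h_n|\le2$ on
$\B(b_n,2^{-n-3})$, and the oscillation of $h_n$ on $\B(b_n,s_n)$ is
$\mathrm{O}(2^ns_n)$, which tends to $0$. By the Laurent decomposition,
$g-h_n$ extends holomorphically to $\Omega(Q_n)$, and by the maximum principle
the extension is bounded by $3$. Apply Lemma \ref{L:block}(c) to
$(g-h_n)/3$, with $n-m$ zero components added. We obtain windows
$T_n\in\cT_n$, and bounded holomorphic maps $\Phi_n$ on $1<|w|\le\infty$,
such that
\begin{equation}\label{E:good}
\diam g(Z_{T_n})\to0,\qquad
\max_{|x|=2}\left|g(T_nx)-\Phi_n(x^{d_n})\right|\to0
\end{equation}
as $n\uparrow\infty$.

Suppose now that $\{z_j\}$ is the union of $m$ interpolating sequences
$E_1,\dots,E_m$. Whenever $d_n>m$ and $T\in\cT_n$, the set $Z_T$ has two
distinct points in the same $E_i$. Choose one such pair, and one such $i$,
for each of these $T$. The sets $Z_T$ are disjoint, so there are
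$g_1,\dots,g_m\in H^\infty(U)$ such that $g_i$ takes the values $0$ and $1$
on each pair assigned to $i$. Then $g=(g_1,\dots,g_m)$ is bounded, and
$\diam g(Z_T)\ge1$ for all $T\in\cT_n$ whenever $d_n>m$. There are infinitely
many such $n$, so \eqref{E:good}, applied to a multiple of $g$, gives a
contradiction. This proves (iii).

\subsection{Part (iv)}
Clearly $U$ contains the left half-disk. Let $C_0$ be the circle
$|\zeta|=3/4$, and for $n\ge1$ let $C_n$ be the circle $|\zeta-b_n|=2s_n$.
Let $g\in H^\infty(U)$, and let $z$ lie in the left half-disk, with
$|z|<1/2$. Apply Cauchy's formula using $C_0,\dots,C_N$ and the circle
$|\zeta|=\frac{11}{16}2^{-N}$, which passes between $\Delta_N$ and
$\Delta_{N+1}$, and let $N\uparrow\infty$. This gives
$$g^{(k)}(z)=\frac{k!}{2\pi i}\left(\int_{C_0}-\sum_{n\ge1}\int_{C_n}\right)
\frac{g(\zeta)\,d\zeta}{(\zeta-z)^{k+1}}.$$
On $C_n$ we have $|\zeta-z|\ge2^{-n-1}$, and $\sum_n2^{(k+1)n}s_n<\infty$. So
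we may let $z\to0$ by dominated convergence, and the limit is bounded by a
multiple of $\|g\|$. Theorem \ref{T:1} is proved.\qed

\subsection{Proof of Corollary \ref{C:1}}
Fix $d\ge2$. For a finite set $\mathcal G\subset H^\infty(U)$ and $\delta>0$,
let $I(\mathcal G,\delta)$ be the set of windows $T\in\cT_n$, with $d_n=d$
and $n>1/\delta$, that have the following property: for each
$g\in\mathcal G$, the function $g\circ T$ is within $\delta$, on $|x|=2$, of
some $\Phi(x^d)$ with $\Phi$ holomorphic on $1<|w|\le\infty$. These sets are
nonempty, by \eqref{E:good}, so they form a filter base. Take an ultrafilter
that contains them, and let $\Lambda_k$ be the weak-star limit along it of
the uniformly bounded functionals $\Lambda_k^Tg=c_k(g\circ T;2)$.

On functions of the form $\Phi(x^d)$, the coefficient $c_0$ is
multiplicative, the coefficients $c_1,\dots,c_{d-1}$ vanish, and $c_d$
satisfies the Leibniz rule with respect to $c_0$. These identities pass to
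the limit, and $\Lambda_01=1$.

By (2), $w=\sum_n1/Q_n$ belongs to $H^\infty(U)$, and $w-1/Q_n$ is
holomorphic inside $\Delta_n$. Hence, for $T\in\cT_n$ with $d_n=d$,
$$\Lambda_d^Tw=c_d\bigl(1/(Q_n\circ T);2\bigr)\to c_d(x^{-d};2)=1,$$
so $\Lambda_d\ne0$. Finally, if $Tx\in U$ then $|x|>1-\epsilon_n$. So the
function $g(z)=1/T^{-1}(z)$ has $\|g\|\le1/(1-\epsilon_n)$ and
$\Lambda_1^Tg=1$. Thus $\|\Lambda_1^T\|\ge1-\epsilon_n$, as required.\qed

\end{document}
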